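\documentclass[12pt,a4paper]{article}
\usepackage{jheppub}

\title{Quantising Chiral Gauge Fields On Curved Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The bi-metric form of Sen's action describes a physical chiral gauge field coupled to a metric $g$ and a shadow field coupled to a second metric $\bar g$. On a flat torus, with a suitable flux lattice, its partition function is known to be a product of one factor for each sector. We evaluate the zeta-regularised partition function on every closed oriented manifold of even dimension, for every pair of Riemannian metrics and with arbitrary smooth sources. The fields may obey a twisted self-duality condition, with position-dependent couplings and duality monodromy. For any unimodular charge lattice, with the fluxes weighted by a quadratic refinement, the result is a single product of a physical and a shadow factor, multiplied by a local covariant counterterm and a Wess--Zumino phase. The phase is the integral of the anomaly polynomial over a triangle in the space of backgrounds. It is the only coupling between the two sectors that survives renormalisation, and it cancels in an anomaly-free theory. In each dimension $4k+2$ there are manifolds on which no covariant counterterm removes it.}

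\begin{document}

\maketitle

\section{Introduction and Summary}

Sen's action \cite{Sen1,Sen2} gives a local and quadratic description of a gauge field with self-dual field strength. The price is a second self-dual field, the shadow, which does not see the physical metric $g$. Hull \cite{Hull} coupled the shadow to an arbitrary second metric $\bar g$, so that the action makes sense on any spacetime. The two sectors obey independent field equations. For the formalism to be useful beyond tree level they must also be independent in the path integral. This is not evident, since the propagator and the regulator involve both metrics.

Hull and Lambert \cite{HL} tested this for chiral bosons on a flat 2-torus, with moduli $\tau$ for $g$ and $\rho$ for $\bar g$. For an even self-dual lattice they found
\begin{equation}\label{HLZ}
Z(\tau,\rho)=F(\tau)\tilde F(\rho).
\end{equation}
Related calculations on flat tori appear in \cite{ALOP,Lambert}, and a supersymmetric extension in \cite{EG}. All of these rest on Fourier modes. The argument given in \cite{HL} for higher genus is formal, and it uses coordinates in which $\tau$ and $\rho$ are constant, which exist globally only on the torus. To our knowledge the path integral has not been evaluated on a curved manifold.

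Here we evaluate it on an arbitrary closed oriented manifold $X$ of dimension $2n$. We let the fields take values in a flat bundle $\mathcal V$ with a unimodular lattice, and impose self-duality twisted by a coupling matrix $\mathcal E$ that may vary over $X$. This covers chiral bosons in two dimensions, duality-symmetric Maxwell fields in four, and chiral tensors in six and ten. A \emph{background} is a Riemannian metric together with such a matrix, and we denote it by the same letter as the metric.

Our main result is the following. Let the sum over fluxes be weighted by a quadratic refinement of the intersection form, as in section \ref{sec:flux}, and fix a reference background $g_0$. Then, for all backgrounds $g,\bar g$ and all smooth sources $J$,
\begin{equation}\label{main}
Z[g,\bar g;J]\sim e^{\mathcal C(g,\bar g)}\;e^{iS_{WZ}(g,\bar g)}\;\Psi(g,J)\,\Psi(\bar g,0)^* ,
\end{equation}
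where $\sim$ denotes equality up to a factor independent of $g$, $\bar g$ and $J$. The ingredients are these.
\begin{itemize}
\item $\Psi$ is the partition function of a single chiral theory. It is given in (\ref{Psi}) as the product of a theta function, a Gaussian in the source and a nowhere vanishing determinant factor.
\item $\mathcal C$ is a local covariant functional of $g$ and $\bar g$ alone. It can therefore be cancelled by a counterterm.
\item $S_{WZ}$ is the Wess--Zumino term
\begin{equation}\label{WZ}
S_{WZ}=2\pi\int_{X\times\triangle(g_0,g,\bar g)}I,\qquad
I=\frac14\left[\prod_{j=1}^n\frac{x_j}{\tanh (x_j/2)}\,\big({\rm ch}\,\mathcal V_+-{\rm ch}\,\mathcal V_-\big)\right]_{2n+2}.
\end{equation}
Here $\triangle$ is the triangle of backgrounds with the indicated vertices, the $x_j$ are the Chern roots of $TX$, and $\mathcal V_\pm$ are the eigenbundles of $\mathcal E$. The connections are specified in the appendix. For a single chiral field $I$ is one eighth of the Hirzebruch form.
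\end{itemize}
On a flat torus $\mathcal C$ and $S_{WZ}$ vanish and we recover (\ref{HLZ}). In general the Wess--Zumino term is unavoidable. We show that on a Riemann surface of genus at least three, and on its product with $\mathbb{CP}^{2k}$, no diffeomorphism invariant counterterm turns the oscillator contribution into a pure product.

Several parts of this picture are familiar from other approaches. The splitting of a flux sum into theta functions goes back to \cite{ABMNV,Witten,HNS}, and the gravitational anomaly to \cite{AGW}. For a scalar in two dimensions the determinant is governed by the Belavin--Knizhnik theorem \cite{BK}, and its extension to pairs of complex structures was studied in \cite{Kim,MT,EFW}. In $4k+2$ dimensions Monnier \cite{Monnier1} used geometric quantisation to find the modulus of the chiral determinant and to relate its phase to the signature operator, an idea that we use in section \ref{sec:phase}. Following \cite{BM}, he also obtained the partition function of a pair of fields of the same metric from a non-local action with a reference metric \cite{Monnier2}. The classical two-metric action, including its twisted form, was recently derived from a doubled Chern--Simons theory on a contractible bulk \cite{BCH}. What we add is the factorisation of the determinant for two unrelated backgrounds in every even dimension, and with it the quantum decoupling of the shadow sector.

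The proof does not use the eigenvalues. Its main step is an exact identity showing that the propagator of the physical field strength depends on $\bar g$ only through a contact term and an operator of finite rank. The finite-rank term cancels against the flux sum. All remaining dependence on $\bar g$ enters through the regulator and is local.

In section 2 we eliminate the auxiliary field and show that the resulting action has positive real part for any two Riemannian backgrounds. Section 3 defines the path integral and treats the sources and fluxes. Section 4 evaluates the determinant and completes the proof of (\ref{main}). Section 5 contains the applications to even self-dual lattices and anomalies, and section 6 our conclusions.

\section{The Action}

\subsection{The Action For Twisted Self-Dual Fields}

Let $\mathcal V$ be a flat real vector bundle over $X$ containing a covariantly constant lattice $\mathcal V_{\mathbb Z}$. The lattice carries a covariantly constant unimodular form $\kappa$, which is symmetric for odd $n$ and antisymmetric for even $n$. The couplings are described by a smooth endomorphism $\mathcal E$ of $\mathcal V$ such that
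\begin{equation}
\mathcal E^2=(-1)^{n+1},\qquad \kappa(\,\cdot\,,\mathcal E\,\cdot\,)\ \text{is symmetric and positive definite}.
\end{equation}
We do not require $\mathcal E$ to be covariantly constant. A single chiral field has $n$ odd, $\mathcal V=\mathbb R$ and $\mathcal E=1$. A Maxwell field has $n=2$ and $\mathcal V$ of rank two, with $\mathcal E$ encoding the complex coupling.

All forms take values in $\mathcal V$. The wedge product includes a contraction with $\kappa$, and $\star$ denotes the Hodge dual composed with $\mathcal E$. With these conventions the wedge product of two $n$-forms is antisymmetric for every $n$. On $n$-forms, $\star^2=1$ in Lorentzian signature and $\star^2=-1$ in Euclidean signature. In both cases the eigenbundles of $\star$ are Lagrangian for the wedge product.

The fields of \cite{Sen2,Hull} are an $(n-1)$-form $P$ and an $n$-form $Q=\bar\star Q$. Writing $H=dP$, the Lorentzian action with source $J$, normalised as in \cite{HL}, is
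\begin{equation}\label{action}
S=-\frac1{2\pi}\int\Big(\frac12H\wedge\bar\star H-2Q\wedge(H-J)-(Q+J)\wedge\mathcal M(Q+J)-\frac12J\wedge\bar\star J\Big).
\end{equation}
Let $W$ and $\bar W$ be the bundles of $n$-forms that are self-dual for $\star$ and $\bar\star$ respectively. The map $\mathcal M$ sends $\bar W$ to the $\bar\star$-anti-self-dual forms and vanishes on the latter. It is fixed by requiring that $Q+\mathcal MQ$ lie in $W$, and it is symmetric because $W$ is Lagrangian.

\subsection{Eliminating $Q$}

We use subscripts $\pm$ for the components with respect to $\bar\star$, and set $Q'=Q+J_+$ and $U=(H-J)_-$. The integrand of (\ref{action}) becomes
\begin{equation}
-H_+\wedge H_-+2J_+\wedge H_--J_+\wedge J_--2Q'\wedge U-Q'\wedge\mathcal MQ' .
\end{equation}
If $\mathcal M$ is invertible, this is stationary at $\mathcal MQ'=-U$, where the last two terms add up to $\mathcal M^{-1}U\wedge U$. Now let $\Pi$ be the projection onto $W$ along $\bar W$, and $\bar\Pi=1-\Pi$. Explicitly,
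\begin{equation}
\Pi u=u_-+\mathcal M^{-1}u_-,\qquad \bar\Pi u=u_+-\mathcal M^{-1}u_- .
\end{equation}
The stationary value of the action is then
\begin{equation}\label{Seff}
S_{eff}=\frac1{2\pi}\int\Big(\bar\Pi(H-J)\wedge\Pi(H-J)+H\wedge J\Big).
\end{equation}

The remaining Gaussian integral over $Q'$ contains no derivatives. As in \cite{ALOP,HL} we discard it, and we take (\ref{Seff}) as the definition of the quantum theory. This form of the action requires only that $W$ and $\bar W$ be transverse, which matters on a general manifold. For a scalar on a Riemann surface, $\mathcal M$ is a section of a line bundle whose degree is twice the Euler number, up to sign. It can therefore be finite and non-zero everywhere only on the torus, whereas (\ref{Seff}) is always regular, as we now show.

\subsection{Riemannian Metrics And Convergence}

For Riemannian backgrounds we take
\begin{equation}
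W=\{u:\star u=-iu\},\qquad \bar W=\{u:\bar\star u=+iu\}.
\end{equation}
On the 2-torus these are spanned by $dx+\tau dy$ and $dx+\rho dy$ with ${\rm Im}\,\tau>0>{\rm Im}\,\rho$, which is the choice made in \cite{HL}. The Hermitian form $iu\wedge u^*$ is positive on $W$ and negative on $\bar W$, so the two bundles are transverse at every point. We define
\begin{equation}
\tilde\star=-i\Pi+i\bar\Pi .
\end{equation}
Since $W$ and $\bar W$ are Lagrangian, $u\wedge\tilde\star u'$ is symmetric in $u,u'$, and $u\wedge\tilde\star u=-2i\,\bar\Pi u\wedge\Pi u$. Hence $e^{iS_{eff}}=e^{-\tilde S}$, where
\begin{equation}\label{SE}
\tilde S[H;J]=\frac1{4\pi}\int(H-J)\wedge\tilde\star(H-J)-\frac i{2\pi}\int H\wedge J .
\end{equation}
For $g=\bar g$ we have $\tilde\star=\star$, and this is the action used in \cite{Witten}. For a scalar in two dimensions $\tilde\star$ is the Hodge dual of the complex metric of \cite{HL}. In general it need not come from a metric.

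The operator $\star+\bar\star$ is invertible, because $u\wedge(\star+\bar\star)u>0$ for real $u\neq0$. We have the closed formula
\begin{equation}
\tilde\star=(\star+\bar\star)^{-1}\big(-2+i(\star-\bar\star)\big),
\end{equation}
as one checks by applying both sides to $W$ and to $\bar W$. For a real form $u=(\star+\bar\star)u'\ne0$ it gives
\begin{equation}\label{pos}
{\rm Re}\,(u\wedge\tilde\star u)=-2\,u\wedge u'=2\,u'\wedge(\star+\bar\star)u'>0 .
\end{equation}
Thus the integral over $P$ is damped for every pair of backgrounds, however far apart they are. The two-dimensional case of this observation is contained in \cite{KS}.

\section{The Quantum Partition Function}

\subsection{The Path Integral}

The field $P$ is periodic, so that $H$ is a closed form with cohomology class in $2\pi R$ times the lattice $H^n(X;\mathcal V_{\mathbb Z})$, for some radius $R$. Torsion contributes only constant factors and we ignore it. In each class the Gaussian integral gives the value of the integrand at its stationary point $H_{cl}$, times a determinant that is the same for all classes:
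\begin{equation}\label{Zdef}
Z[g,\bar g;J]\sim Z_o\sum_{[H]}w([H])\,e^{-\tilde S[H_{cl};J]} .
\end{equation}
Here $w$ is a topological phase, to be chosen below.

The measure on $P$ and its ghosts requires an inner product $\int u\wedge\star_\gamma u'$ on forms. For the moment we take it from a third background $\gamma$, with adjoint derivative $d^\dagger$. We put $K=\star_\gamma^{-1}\tilde\star$ on $n$-forms, so that the gauge-fixed kinetic operator of $P$ is
\begin{equation}
D=d^\dagger Kd+dd^\dagger .
\end{equation}
By (\ref{pos}) the Hermitian part of $K$ is positive definite. It follows that $D$ is elliptic, that its kernel consists of the harmonic forms, and that its principal symbol and non-zero spectrum lie in a sector of the open right half-plane. Its complex powers, and hence $\log\det'D$, are defined with the cut along the negative axis \cite{Seeley}.

Let $T_p$ be the restriction to coexact $p$-forms of $d^\dagger d$ for $p<n-1$, and of $d^\dagger Kd$ for $p=n-1$. Let $v_p$ be the Gram determinant of an integral basis of harmonic $p$-forms. The tower of ghosts gives the standard expression \cite{Schwarz,DMW}
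\begin{equation}\label{Zo}
\log Z_o=\frac12\sum_{p=0}^{n-1}\sigma_p\big(\log v_p-\log\det T_p\big),\qquad \sigma_p=(-1)^{n-1-p},
\end{equation}
with zeta-regularised determinants. We write $Z_o(g,\bar g)$ for its value at $\gamma=\bar g$. We will see that other choices of $\gamma$ change it only by a local term. Equations (\ref{Zdef}) and (\ref{Zo}) are the precise meaning of the partition function in (\ref{main}).

By Poincar\'e duality the flux lattice has a basis $\alpha_I,\beta^I$, $I=1,\dots,b$, whose only non-zero intersection numbers are $\int\alpha_I\wedge\beta^J=\delta_I^J$. The closed sections of $W$ are the $g$-harmonic forms with $\star=-i$, and similarly for $\bar W$. They have bases $\omega_I$ and $\bar\omega_I$ with
\begin{equation}
[\omega_I]=\alpha_I+\tau_{IJ}\beta^J,\qquad[\bar\omega_I]=\alpha_I+\rho_{IJ}\beta^J .
\end{equation}
The period matrix $\tau=\tau(g)$ is symmetric with ${\rm Im}\,\tau>0$, and $\rho=\tau(\bar g)^*$. In particular $\tau-\rho$ is invertible, so the $\omega_I$ and $\bar\omega_I$ together span the complex cohomology.

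\subsection{The Sources}

Let $\mathcal P_e$, $\mathcal P_c$ and $\mathcal P_h$ be the projections onto exact, coexact and harmonic forms for the \emph{physical} background $g$, and let $\Pi_g=\frac12(1+i\star)$. Write $[\mathcal P_hJ]=j^I\alpha_I+j'_I\beta^I$ and define a section of $W$ by
\begin{equation}\label{Jdec}
J_W=2\Pi_g\mathcal P_cJ+j^I\omega_I .
\end{equation}
Since $\star\mathcal P_cJ$ is exact, we have
\begin{equation}\label{zdef}
J=J_W+d\phi+J_0,\qquad [J_0]=\sqrt2\,\pi\,z_I\beta^I,\qquad \sqrt2\,\pi z=j'-\tau j,
\end{equation}
with $J_0$ harmonic. Nothing in this decomposition depends on $\bar g$.

We substitute it into (\ref{Seff}) and set $H'=H-d\phi$. We use $\bar\Pi J_W=0$ and $\bar\Pi u\wedge J_W=u\wedge J_W$, together with the fact that an exact form has zero intersection with a closed one. The terms in $H'\wedge J_W$ cancel, leaving
\begin{equation}\label{shift}
\tilde S[H;J]=\tilde S[H';J_0]-\frac i{2\pi}\int J\wedge J_W .
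\end{equation}
The forms $H$ and $H'$ have the same class. The source therefore enters only through the last term and the vector $z$.

\subsection{The Sum Over Fluxes}\label{sec:flux}

For the closed source $J_0$ the field equation is $d\tilde\star(H'-J_0)=0$. It is solved by taking $H'-J_0$ to be the combination $u^I\omega_I+\bar u^I\bar\omega_I$ with the right class. If that class is $y^I\alpha_I+y'_I\beta^I$, then
\begin{equation}
u=(\tau-\rho)^{-1}(y'-\rho y),\qquad \bar u=-(\tau-\rho)^{-1}(y'-\tau y),
\end{equation}
and so
\begin{equation}
\int(H'-J_0)\wedge\tilde\star(H'-J_0)=2i\,u\cdot(\rho-\tau)\bar u=2i\,(y'-\rho y)\cdot(\tau-\rho)^{-1}(y'-\tau y).
\end{equation}
Now let $[H]=2\pi R(m^I\alpha_I+l_I\beta^I)$ with $m,l\in\mathbb Z^b$. We find
\begin{equation}
-\tilde S[H'_{cl};J_0]=-2\pi i\,\xi\cdot(\tau-\rho)^{-1}\xi+\frac{i\pi R^2}2\,m\cdot(\tau-\rho)m+\sqrt2\,\pi iR\,m\cdot z ,
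\end{equation}
where $\xi=Rl-z/\sqrt2-\frac R2(\tau+\rho)m$. We take the phase to be
\begin{equation}
w=\exp 2\pi i\Big(\frac\epsilon2\,m\cdot l+\mu\cdot l+\nu\cdot m\Big),\qquad \epsilon\in\{0,1\},\quad\mu,\nu\in\tfrac12\mathbb Z^b .
\end{equation}
The matrix $(\tau-\rho)/2i$ has positive definite real part, so we may Poisson resum over $l$. With $k\in\mathbb Z^b$ the dual variable, the result is
\begin{equation}\label{narain}
\sum_{m,l}w\,e^{-\tilde S[H'_{cl};J_0]}=R^{-b}\det\Big(\frac{\tau-\rho}{2i}\Big)^{1/2}\sum_{m,k}e^{2\pi i\nu\cdot m}\,e^{i\pi p_L\cdot\tau p_L+2\pi ip_L\cdot z}\,e^{-i\pi p_R\cdot\rho p_R},
\end{equation}
where the square root is the principal one and
\begin{equation}
p_{L,R}=\frac1{\sqrt2}\Big(\frac{k+\mu+\epsilon m/2}R\pm Rm\Big).
\end{equation}
For $w=1$ and $b=1$ this is the momentum and winding sum of \cite{HL}.

The case of most interest is
\begin{equation}\label{choice}
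\epsilon=1,\qquad R^2=\tfrac12 .
\end{equation}
Then $w=(-1)^q$, where $q$ is a quadratic refinement of the intersection form, meaning that $q(x+x')=q(x)+q(x')+\int x\wedge x'$ mod 2. Every refinement arises for some $\mu,\nu$. In this case $p_L=k+m+\mu$ and $p_R=k+\mu$ run independently over $\mathbb Z^b+\mu$, and $m=p_L-p_R$. As in \cite{ABMNV}, the sum over $m,k$ in (\ref{narain}) is a single product,
\begin{equation}\label{thetas}
\theta(z|\tau)\;\theta(0|\tau(\bar g))^*,\qquad \theta(z|\tau)=\sum_{p\in\mathbb Z^b+\mu}e^{i\pi p\cdot\tau p+2\pi ip\cdot(z+\nu)} .
\end{equation}
This is the flux sum assumed in (\ref{main}).

The determinant in (\ref{narain}) mixes the two sectors. We combine it with the oscillators and define
\begin{equation}\label{Ydef}
Y(g,\bar g)=\det\Big(\frac{\tau-\rho}{2i}\Big)^{1/2}Z_o(g,\bar g).
\end{equation}
It remains to understand $Y$.

\section{The Oscillator Determinant}

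\subsection{Regularised Traces}

We call a functional \emph{local} if it is the integral over $X$ of a covariant density whose value at each point is a smooth function of finitely many derivatives of the backgrounds, and of their variations, at that point. We write $\simeq$ for equality up to a local functional.

Let $\Delta$ be a second-order elliptic operator with the sectorial property found above for $D$, made invertible by adding the projection onto its kernel. For a classical pseudodifferential operator $A$, let ${\rm TR}_\Delta A$ be the finite part at $s=0$ of ${\rm Tr}(A\Delta^{-s})$. This is the ordinary trace when $A$ is smoothing. We need three of its properties \cite{KV,CDMP,PS}:
\begin{align}
{\rm TR}_{\Delta_1}A-{\rm TR}_{\Delta_2}A&=-\tfrac12\,{\rm res}\big(A(\log\Delta_1-\log\Delta_2)\big),\label{T1}\\
{\rm TR}_\Delta[A,A']&=-\tfrac12\,{\rm res}\big(A[A',\log\Delta]\big),\label{T2}\\
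{\rm TR}_\Delta\,\ell&=-\tfrac12\,{\rm res}\big(\ell\log\Delta\big)\qquad\text{for a bundle map }\ell .\label{T3}
\end{align}
Here ${\rm res}$ is the Wodzicki residue, the integral over the cosphere bundle of the trace of the term of order $-2n$ in the symbol. Maps between different bundles are included by passing to the direct sum.

Up to smoothing operators, every operator below is built from bundle maps, $d$, and parametrices of differential operators. Each term in its symbol is thus determined by finitely many derivatives of the backgrounds, and the residues above are local. So, up to local terms, ${\rm TR}$ is cyclic, is independent of $\Delta$ and vanishes on bundle maps. When no subscript is shown, $\Delta$ is the Hodge Laplacian of $g$.

\subsection{Changing The Measure}\label{sec:measure}

We first vary $\gamma$ at fixed $\tilde\star$, following the argument of Ray and Singer \cite{RS}. Let $d^\sharp$ denote $d^\dagger$ on forms of degree less than $n$, and $d^\dagger K$ on $n$-forms. Put $D_p=d^\sharp d+dd^\sharp$ and $N_p=\star_\gamma^{-1}\delta\star_\gamma$ on $p$-forms, for $p<n$. As a map from $(p+1)$-forms to $p$-forms,
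\begin{equation}
\delta d^\sharp=-N_pd^\sharp+d^\sharp N_{p+1} .
\end{equation}
The last term is absent for $p=n-1$, since $d^\dagger K=\pm\star_\gamma^{-1}d\,\tilde\star$. It follows that $\delta\log\det T_p$ is the finite part of
\begin{equation}
-{\rm Tr}\big(N_p\,d^\sharp d\,D_p^{-s-1}\big)+{\rm Tr}\big(N_{p+1}\,dd^\sharp D_{p+1}^{-s-1}\big),
\end{equation}
again without the last term for $p=n-1$. In the alternating sum the exact and coexact pieces of each degree combine, giving
\begin{equation}
\delta\sum_p\sigma_p\log\det T_p=-\sum_p\sigma_p\big({\rm TR}_{D_p}N_p-{\rm Tr}_{\ker D_p}N_p\big).
\end{equation}
A harmonic representative varies by an exact form, so $\delta\log v_p={\rm Tr}_{\ker D_p}N_p$. The kernel terms cancel in (\ref{Zo}), and by (\ref{T3})
\begin{equation}\label{measure}
\delta_\gamma\log Z_o=\frac12\sum_p\sigma_p\,{\rm TR}_{D_p}N_p\simeq0 .
\end{equation}

\subsection{Changing The Physical Background}

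At fixed $\gamma$, a change of $\tilde\star$ affects only $D$. Using (\ref{T1}) and (\ref{T2}),
\begin{equation}\label{var}
\delta\log Z_o=-\tfrac12{\rm TR}_D\big(d^\dagger\delta K\,d\,D^{-1}\big)\simeq-\tfrac12{\rm TR}\big(\tilde\star^{-1}\delta\tilde\star\;\mathcal G\big),\qquad \mathcal G=dD^{-1}d^\dagger K .
\end{equation}
The operator $\mathcal G$ is the identity on exact forms, and it annihilates any $u$ for which $\tilde\star u$ is closed.

Now vary $g$ with $\bar g$ fixed. The kernel of $\Pi$ does not move, so $\delta\Pi=\bar\Pi\,\delta\Pi\,\Pi$. From $\tilde\star=i(1-2\Pi)$ we then get $\tilde\star^{-1}\delta\tilde\star=-2\delta\Pi$, and
\begin{equation}\label{var2}
\delta_g\log Z_o\simeq{\rm TR}\big(\Pi\mathcal G\,\delta\Pi\big).
\end{equation}
We thus need $\Pi\mathcal G$ only on sections of $\bar W$. This is the propagator of the physical field strength, and it can be found exactly.

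Identify cohomology with the $g$-harmonic forms, and let $\hat\Pi$ be the projection onto the span of the $[\omega_I]$ along that of the $[\bar\omega_I]$. Define
\begin{equation}\label{Bdef}
B=2\Pi_g\mathcal P_c+\hat\Pi\,\mathcal P_h .
\end{equation}
The image of $B$ consists of sections of $W$, and $B$ depends on $\bar g$ only through its finite-rank second term. We claim that
\begin{equation}\label{key}
\Pi\mathcal Gu=-\tfrac12Bu\qquad\text{for every section $u$ of }\bar W .
\end{equation}
To prove this, note that
\begin{equation}
u-Bu=(\mathcal P_eu-i\star\mathcal P_cu)+(1-\hat\Pi)\mathcal P_hu
\end{equation}
is closed and has the same class as some closed section $u_0$ of $\bar W$. Setting $u_1=u-u_0$, we have $u_1-Bu=d\phi$ for some $\phi$, and
\begin{equation}
u=u_0+\tfrac12(u_1+Bu)+\tfrac12d\phi .
\end{equation}
Both $\tilde\star u_0=iu_0$ and $\tilde\star(u_1+Bu)=i\,d\phi$ are closed, so $\mathcal G$ annihilates the first two terms. Hence $\mathcal Gu=\frac12(u_1-Bu)$, and applying $\Pi$ gives (\ref{key}).

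The variation $\delta\Pi$ in (\ref{var2}) also depends on $\bar g$, but this is easily removed. For a section $u$ of $W$ we have $i\star\mathcal P_cu=\mathcal P_eu$ and $\hat\Pi\mathcal P_hu=\mathcal P_hu$, so that $Bu=u$. Thus $B\Pi=\Pi$. Varying the identity $\Pi\,\Pi_g=\Pi_g$ gives $\delta\Pi\,\Pi_g=(1-\Pi)\delta\Pi_g$, and therefore
\begin{equation}
B\,\delta\Pi\,\Pi_g=B\,\delta\Pi_g-\Pi\,\delta\Pi_g .
\end{equation}
The last term is a bundle map. Since $B=\Pi_gB$, we conclude that
\begin{equation}\label{var3}
\delta_g\log Z_o\simeq-\tfrac12{\rm TR}(B\,\delta\Pi)\simeq-\tfrac12{\rm TR}(B\,\delta\Pi\,\Pi_g)\simeq-\tfrac12{\rm TR}(B\,\delta\Pi_g).
\end{equation}

We evaluate the two terms of $B$ in turn. We have $\delta\Pi_g=\frac i2\delta\star$, and we write $N=\star^{-1}\delta\star$. Conjugation by $\star$ preserves $\Delta$, exchanges $\mathcal P_e$ with $\mathcal P_c$, and reverses the sign of $\delta\star$. Hence
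\begin{equation}\label{flip}
{\rm TR}(\mathcal P_c\,\delta\star)=-{\rm TR}(\mathcal P_e\,\delta\star),\qquad {\rm TR}(\star\mathcal P_c\,\delta\star)=-{\rm TR}(\mathcal P_eN),
\end{equation}
and the first term of $B$ gives
\begin{equation}
{\rm TR}(2\Pi_g\mathcal P_c\,\delta\Pi_g)=\tfrac12{\rm TR}(\mathcal P_eN)-\tfrac i2{\rm TR}(\mathcal P_e\,\delta\star).
\end{equation}

The second term gives a trace over the span of the $\omega_I$. Varying $\Pi_g\omega_I=\omega_I$ shows that $\delta\Pi_g\,\omega_I=(1-\Pi_g)\delta\omega_I$, where $\delta\omega_I$ is closed with class $\delta\tau_{IJ}\beta^J$. On cohomology,
\begin{equation}\label{projbeta}
\hat\Pi\beta=(\tau-\rho)^{-1}\omega,\qquad \Pi_g\beta=(\tau-\tau^*)^{-1}\omega .
\end{equation}
Therefore
\begin{equation}
{\rm Tr}(\hat\Pi\mathcal P_h\,\delta\Pi_g)={\rm tr}\,\delta\tau(\tau-\rho)^{-1}-{\rm tr}\,\delta\tau(\tau-\tau^*)^{-1}.
\end{equation}
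When this is inserted in (\ref{var3}), the term containing $\rho$ cancels the variation of the prefactor in (\ref{Ydef}). Writing $\tau=\tau_1+i\tau_2$, we are left with
\begin{equation}\label{varY}
\delta_g\log Y(g,\bar g)\simeq-\tfrac14{\rm TR}(\mathcal P_eN)+\tfrac14{\rm tr}\,\tau_2^{-1}\delta\tau_2+i\vartheta ,
\end{equation}
where
\begin{equation}\label{thetadef}
\vartheta=\tfrac14{\rm TR}(\mathcal P_e\,\delta\star)-\tfrac14{\rm tr}\,\tau_2^{-1}\delta\tau_1
\end{equation}
is a real 1-form on the space of backgrounds. The right-hand side of (\ref{varY}) no longer involves $\bar g$.

Its real part is a total variation. To see this, set $g=\bar g=\gamma$ and vary all three together. By (\ref{measure}) the change of the measure is local, and in (\ref{var}) we now have $\tilde\star=\star$ and $\mathcal G=\mathcal P_e$. So
\begin{equation}
\delta\log Y(g,g)\simeq-\tfrac12{\rm TR}(\mathcal P_eN)+\tfrac12{\rm tr}\,\tau_2^{-1}\delta\tau_2 ,
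\end{equation}
and (\ref{varY}) becomes
\begin{equation}\label{varfinal}
\delta_g\log Y(g,\bar g)\simeq\tfrac12\,\delta\log Y(g,g)+i\vartheta .
\end{equation}

\subsection{The Phase}\label{sec:phase}

The form $\vartheta$ is not closed in general. We find its exterior derivative by showing that it is a quarter of the Bismut--Freed connection of a twisted signature operator.

Consider $\mathcal D=d+d^\dagger$ on forms of all degrees, with the adjoint now taken in the background $g$. Let $\mathcal E'=\mathcal E$ for odd $n$ and $\mathcal E'=i\mathcal E$ for even $n$, and let $\mathcal V_\pm$ be the $\pm1$ eigenbundles of $\mathcal E'$. With $*$ the ordinary Hodge dual, the chirality operator on $p$-forms is $\Gamma=i^{p(p-1)+n}*\mathcal E'$. It obeys $\Gamma^2=1$ and $d^\dagger=-\Gamma d\Gamma$, and on $n$-forms it equals $i\star$. Over the space of backgrounds, the bundle of forms has the unitary connection $\nabla=\delta+\frac12N$, with $N=\star^{-1}\delta\star$ in each degree. This connection preserves $\Gamma$. The kernel of $\mathcal D$ is the cohomology, so its dimension is constant.

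We use the curvature theorem of Bismut and Freed \cite{BF} (see also \cite{BGV}) in the following form. Give the line $\det\ker\mathcal D^+\otimes(\det\ker\mathcal D^-)^{-1}$ the connection
\begin{equation}\label{BFconn}
\nabla^{\ker}-{\rm TR}\big((\mathcal D^+)^{-1}[\nabla,\mathcal D^+]\big),
\end{equation}
where $\nabla^{\ker}$ is obtained from $\nabla$ by orthogonal projection and the inverse is taken on the non-zero modes. Its curvature $\mathcal F$ is the integral over $X$ of the index density,
\begin{equation}\label{BFcurv}
\frac i{2\pi}\mathcal F=\int_X\left[\prod_j\frac{x_j}{\tanh(x_j/2)}({\rm ch}\,\mathcal V_+-{\rm ch}\,\mathcal V_-)\right]_{2n+2}=4\int_XI .
\end{equation}
If $\mathcal E$ is covariantly constant, $\mathcal D$ is the usual twisted signature operator and this is the standard statement. Otherwise $\mathcal D$ differs from the signature operator twisted by $\mathcal V_\pm$ by the term $-\frac12\sum_a(e^a\wedge+\,\iota_a)\,\mathcal E^{-1}\partial_a\mathcal E$, written in a flat frame of $\mathcal V$. This term anticommutes with Clifford multiplication. It therefore adds to the square of the Bismut superconnection only terms with no derivatives and with at most one Clifford generator or base differential. Such terms vanish under Getzler's rescaling, and (\ref{BFcurv}) is unchanged. This is the local index theorem for flat duality bundles of Lott \cite{Lott}.

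The real part of the connection form is exact, so we need only its imaginary part. The second term of (\ref{BFconn}) contributes $-\frac12{\rm TR}(\Gamma\mathcal D^{-1}[\nabla,\mathcal D])$ to it. From $\delta d^\dagger=[d^\dagger,N]$ we get
\begin{equation}
[\nabla,\mathcal D]=\tfrac12[N,\mathcal D'],\qquad \mathcal D'=d-d^\dagger .
\end{equation}
The operator $\mathcal D'$ commutes with $\Gamma$ and $\Delta$, and $\mathcal D'\mathcal D=-\mathcal D\mathcal D'=dd^\dagger-d^\dagger d$. Hence
\begin{equation}
{\rm TR}\big(\Gamma\mathcal D^{-1}[\nabla,\mathcal D]\big)={\rm TR}\big(\Gamma(\mathcal P_e-\mathcal P_c)N\big)=-2i\,{\rm TR}(\mathcal P_e\,\delta\star).
\end{equation}
In the last step only $n$-forms contribute, since $\Gamma$ changes every other degree, and we have used $N\star=-\delta\star$ and (\ref{flip}).

In the kernel, each harmonic form $u$ of degree less than $n$ gives the two elements $u\pm\Gamma u$. These span isomorphic bundles with connection and cancel. In degree $n$ the two chiralities are spanned by the $\omega_I$ and their conjugates. As $N$ reverses chirality, (\ref{projbeta}) gives $\nabla^{\ker}\omega=\delta\tau(\tau-\tau^*)^{-1}\omega$. The kernel therefore contributes
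\begin{equation}
{\rm tr}\,\delta\tau(\tau-\tau^*)^{-1}-{\rm c.c.}=-i\,{\rm tr}\,\tau_2^{-1}\delta\tau_1 .
\end{equation}
Adding the two contributions and comparing with (\ref{thetadef}), we see that the connection form is $4i\vartheta$ plus an exact real form. Then (\ref{BFcurv}) gives
\begin{equation}\label{curv}
\delta\vartheta=-2\pi\int_XI .
\end{equation}

\subsection{Factorisation}

We now integrate (\ref{varfinal}) along the segment $g_t$ from $\bar g$ to $g$, which is defined in the appendix. Let $\lambda(g,\bar g;\delta g)$ be the local difference between the two sides of (\ref{varfinal}). We obtain
\begin{equation}\label{integrated}
\log Y(g,\bar g)=\tfrac12\log Y(g,g)+\tfrac12\log Y(\bar g,\bar g)+i\int_{\bar g}^g\vartheta+\mathcal C(g,\bar g),
\end{equation}
where
\begin{equation}
\mathcal C(g,\bar g)=\int_0^1\lambda(g_t,\bar g;\dot g_t)\,dt .
\end{equation}
The value of $g_t$ at a point of $X$ depends only on the values of $g$ and $\bar g$ at that point. So $\mathcal C$ is local and covariant, as claimed.

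The number $Y(g,g)$ is positive. We use it to define the chiral determinant
\begin{equation}\label{chi}
\chi(g)=Y(g,g)^{1/2}\exp\Big(i\int_{g_0}^g\vartheta\Big).
\end{equation}
Stokes' theorem on $\triangle(g_0,g,\bar g)$, together with (\ref{curv}), gives
\begin{equation}\label{stokes}
\int_{\bar g}^g\vartheta=\int_{g_0}^g\vartheta-\int_{g_0}^{\bar g}\vartheta+S_{WZ} .
\end{equation}
Therefore
\begin{equation}\label{Yfact}
Y(g,\bar g)=e^{\mathcal C(g,\bar g)}\,e^{iS_{WZ}(g,\bar g)}\,\chi(g)\,\chi(\bar g)^* .
\end{equation}
Combining this with (\ref{shift}), (\ref{narain}) and (\ref{thetas}) proves (\ref{main}), with
\begin{equation}\label{Psi}
\Psi(g,J)=\chi(g)\;\theta(z|\tau)\;\exp\Big(\frac i{2\pi}\int J\wedge J_W\Big),
\end{equation}
and $J_W$ and $z$ given by (\ref{Jdec}) and (\ref{zdef}). For any other radius or phase $w$, the same formula holds with the product of theta functions replaced by the sum over $m,k$ in (\ref{narain}).

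In particular, in the case (\ref{choice}) the normalised generating function $Z[J]/Z[0]$ is exactly independent of $\bar g$ whenever $Z[0]\neq0$. This includes all contact terms and needs no counterterm.

\section{Even Self-Dual Lattices And Anomalies}

\subsection{Even Self-Dual Lattices}

Let $n$ be odd, let $\mathcal V_{\mathbb Z}$ be a constant positive definite even self-dual lattice $\Lambda$ of rank $r$, and let $\mathcal E=1$. Write a flux as $x^ie_i$ in a basis of $\Lambda$. Since the diagonal entries $\kappa_{ii}$ are even,
\begin{equation}
q(x)=\sum_{i<j}\kappa_{ij}\int x^i\wedge x^j\quad{\rm mod}\ 2
\end{equation}
is a quadratic refinement. The phase $(-1)^q$ is that of a constant $B$-field. We choose a symplectic basis of the form $\alpha_I\otimes e_i$, $\beta^I\otimes e^i$, where $e^i$ is the dual basis of $\Lambda$ and $\alpha_I,\beta^I$ now refer to a single field. Then $\mu=\nu=0$ and the period matrix is $\tau\otimes\kappa$. Thus
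\begin{equation}\label{lattice}
Z[g,\bar g;0]\sim e^{r(\mathcal C+iS_{WZ})}\,F(g)\,F(\bar g)^*,\qquad F(g)=\chi(g)^r\sum_{p_I\in\Lambda}e^{i\pi\tau_{IJ}\kappa(p_I,p_J)},
\end{equation}
where $\mathcal C$, $S_{WZ}$, $\chi$ and $\tau$ are those of a single field. This is the extension of (\ref{HLZ}) to every genus and to every dimension $4k+2$.

\subsection{Flat Tori}

Suppose that $X$ is a torus, $\mathcal V$ is trivial and the backgrounds $g_0,g,\bar g$ are constant. The symbols in (\ref{T1})--(\ref{T3}) then have no term of order $-2n$, so $\mathcal C=0$. The form $I$ has no components along $X$, so $S_{WZ}=0$. The factorisation is therefore exact in every dimension.

For a scalar on the 2-torus, Kronecker's limit formula gives $\det'\Delta=v_0\,\tau_2|\eta(\tau)|^4$, where $v_0$ is the area. Hence $|\chi|^2=Y(g,g)=|\eta(\tau)|^{-2}$. At fixed $\bar g$ the function $Y$ is holomorphic in $\tau$, because $\tilde\star$ is. It follows that $\chi=1/\eta(\tau)$ up to a constant phase, and (\ref{narain}) and (\ref{lattice}) reduce to the torus partition functions of \cite{HL}.

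\subsection{Cancellation Of Anomalies}

The form $I$ is the expected anomaly polynomial. For a single field in $4k+2$ dimensions it is $\frac18L_{k+1}$, in agreement with \cite{AGW}. For chiral bosons with a lattice of signature $(r_+,r_-)$ and varying Narain moduli, and for a Maxwell field with varying coupling, it is respectively
\begin{equation}
I=\frac{r_+-r_-}{24}\,p_1(TX)+\frac12\big(p_1(\mathcal V_+)-p_1(\mathcal V_-)\big),\qquad I=\frac16\,c_1(\mathcal V_+)\,p_1(TX).
\end{equation}
The terms involving $\mathcal V_\pm$ are the local duality anomalies discussed in \cite{STY}.

Equation (\ref{stokes}) explains the role of the shadow background. Multiplying $\chi(g)$ by $e^{iS_{WZ}}$ moves the base point in (\ref{chi}) from $g_0$ to $\bar g$, up to a phase independent of $g$. So, once $\mathcal C$ is cancelled, the only effect of $\bar g$ on the physical sector is to provide the reference background that an anomalous theory needs in order to fix its phase.

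Suppose now that further fields, with anomaly polynomial $-I$, couple to $g$ alone. Their partition function is a section of a line bundle whose connection has the opposite curvature. We fix its phase by parallel transport along the segment from $\bar g$. By Stokes' theorem again, this differs from transport from $g_0$ by $e^{-iS_{WZ}}$ and a phase independent of $g$. The Wess--Zumino terms then cancel, and the renormalised partition function of the full theory depends on $\bar g$ only through an overall factor. This applies to the heterotic world-sheet at any genus, where the sixteen chiral bosons have $I=\frac23p_1$, and to the metric dependence of type IIB supergravity.

\subsection{The Obstruction To A Pure Product}

Finally we show that the Wess--Zumino term cannot be absorbed into a different choice of counterterm. Take $r\geq1$ chiral fields on $X=\Sigma\times\mathbb{CP}^{2k}$, where $\Sigma$ has genus at least three and $k\ge0$. Let $Y$ refer to a single field. Suppose that
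\begin{equation}\label{suppose}
e^{-\mathcal C'(g,\bar g)}\,Y(g,\bar g)^r=f(g)\,\tilde f(\bar g)
\end{equation}
for some continuous functional $\mathcal C'$, local or not, that is invariant under orientation-preserving diffeomorphisms acting on both metrics. Then $f$ is continuous and nowhere zero.

We restrict to products of a metric on $\Sigma$ with the Fubini--Study metric, for which $\tau$ is the period matrix of $\Sigma$. Under $\varphi\in{\rm Diff}^+(\Sigma)$ the function $Z_o$ is invariant, while
\begin{equation}
\det(\tau-\rho)\to\frac{\det(\tau-\rho)}{j(\varphi,\tau)\,j(\varphi,\rho)},
\end{equation}
with $j$ the usual automorphy factor of a Siegel modular form of weight one. Squaring (\ref{suppose}), we see that
\begin{equation}
j(\varphi,\tau)^r\,f(\varphi^*g)^2/f(g)^2
\end{equation}
is independent of $g$. By the cocycle property of $j$ it is a character of ${\rm Diff}^+(\Sigma)$. This group is perfect, since both its identity component \cite{Thurston} and its group of components \cite{Powell} are. The character is therefore trivial.

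Restricted to hyperbolic metrics, $f^2$ is then a continuous nowhere vanishing section of a non-zero power of the Hodge line bundle over moduli space. But the first Chern class of that bundle has infinite order in genus at least three \cite{Harer}. This contradiction shows that (\ref{suppose}) is impossible.

\section{Discussion and Conclusions}

We have evaluated the path integral of the bi-metric Sen action on an arbitrary closed oriented manifold of even dimension. The sources decouple from the shadow background exactly. The flux sum splits into two theta functions when it is weighted by a quadratic refinement, and even self-dual lattices are a case in which a $B$-field supplies one. The determinant splits up to a local counterterm and the Wess--Zumino term (\ref{WZ}). Thus the shadow sector decouples from the quantum theory up to the local anomaly, which in general cannot be removed without adding further fields.

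The scope of the result is limited in three ways. As in the earlier work, we defined the integral over $Q$ by its stationary value. The counterterm $\mathcal C$ is determined as an integral of Wodzicki residues, but we have not evaluated it in closed form on a curved manifold. Lastly, the calculation takes place on the contractible space of backgrounds, with a fixed quadratic refinement, and does not address global anomalies. These require the behaviour of (\ref{Psi}) under large diffeomorphisms, for which the methods of \cite{Monnier2} should be useful.

\appendix
\section{Appendix: Conventions}

A bar labels the shadow sector, and complex conjugation is written as a superscript $*$. Covariance refers to orientation-preserving diffeomorphisms of $X$ lifted to automorphisms of $(\mathcal V,\kappa)$ that preserve the flat structure.

Segments and triangles in the space of backgrounds are defined pointwise. Given backgrounds $(g_i,\mathcal E_i)$ and weights $t_i\geq0$ with $\sum t_i=1$, we take
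\begin{equation}
g_t=\sum_it_ig_i,\qquad \mathcal E_t=A\big((-1)^{n+1}A^2\big)^{-1/2},\qquad A=\sum_it_i\mathcal E_i .
\end{equation}
The form $\kappa(\cdot,A\,\cdot)$ is symmetric and positive definite, and the transpose of $A$ with respect to it is $(-1)^{n+1}A$. Hence $(-1)^{n+1}A^2$ is positive and $\mathcal E_t$ is an admissible coupling. The triangle $\triangle(g_0,g,\bar g)$ is oriented so that its boundary runs from $g_0$ to $g$ to $\bar g$.

The form $I$ on $X\times\triangle$ is computed with the following connections. On $TX$ we use the Levi-Civita connection of $g_t$ along $X$, and $\delta+\frac12g_t^{-1}\delta g_t$ along $\triangle$. On $\mathcal V_\pm$ we use the projection of the flat connection of $\mathcal V\otimes\mathbb C$. The Chern character of a connection with curvature $\mathcal F$ is ${\rm tr}\exp(i\mathcal F/2\pi)$.

\begin{thebibliography}{99}

\bibitem{Sen1} A.~Sen, \emph{Covariant action for type IIB supergravity}, arXiv:1511.08220.

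\bibitem{Sen2} A.~Sen, \emph{Self-dual forms: action, Hamiltonian and compactification}, arXiv:1903.12196.

\bibitem{Hull} C.~M.~Hull, \emph{Covariant action for self-dual $p$-form gauge fields in general spacetimes}, arXiv:2307.04748.

\bibitem{HL} C.~Hull and N.~Lambert, \emph{Quantising chiral bosons on Riemann surfaces}, arXiv:2508.02865.

\bibitem{ALOP} E.~Andriolo, N.~Lambert, T.~Orchard and C.~Papageorgakis, \emph{A path integral for the chiral-form partition function}, arXiv:2112.00040.

\bibitem{Lambert} N.~Lambert, \emph{Duality and fluxes in the Sen formulation of self-dual fields}, arXiv:2302.10955.

\bibitem{EG} A.~El Amri and P.~A.~Grassi, \emph{Supersymmetric extension of the Hull--Lambert--Sen chiral boson on the 2-torus}, arXiv:2609.17161.

\bibitem{ABMNV} L.~Alvarez-Gaum\'e, J.-B.~Bost, G.~Moore, P.~Nelson and C.~Vafa, \emph{Bosonization on higher genus Riemann surfaces}, Commun.\ Math.\ Phys.\ {\bf 112} (1987) 503.

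\bibitem{Witten} E.~Witten, \emph{Five-brane effective action in M-theory}, arXiv:hep-th/9610234.

\bibitem{HNS} M.~Henningson, B.~E.~W.~Nilsson and P.~Salomonson, \emph{Holomorphic factorization of correlation functions in $(4k+2)$-dimensional $(2k)$-form gauge theory}, arXiv:hep-th/9908107.

\bibitem{AGW} L.~Alvarez-Gaum\'e and E.~Witten, \emph{Gravitational anomalies}, Nucl.\ Phys.\ B {\bf 234} (1984) 269.

\bibitem{BK} A.~A.~Belavin and V.~G.~Knizhnik, \emph{Algebraic geometry and the geometry of quantum strings}, Phys.\ Lett.\ B {\bf 168} (1986) 201.

\bibitem{Kim} Y.-H.~Kim, \emph{Holomorphic extensions of Laplacians and their determinants}, arXiv:math/0505530.

\bibitem{MT} A.~McIntyre and L.-P.~Teo, \emph{Holomorphic factorization of determinants of Laplacians using quasi-Fuchsian uniformization}, arXiv:math/0605605.

\bibitem{EFW} D.~Eriksson, G.~Freixas i Montplet and R.~A.~Wentworth, \emph{Complex Chern--Simons bundles in the relative setting}, arXiv:2109.02033.

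\bibitem{Monnier1} S.~Monnier, \emph{Geometric quantization and the metric dependence of the self-dual field theory}, arXiv:1011.5890.

\bibitem{BM} D.~Belov and G.~W.~Moore, \emph{Holographic action for the self-dual field}, arXiv:hep-th/0605038.

\bibitem{Monnier2} S.~Monnier, \emph{The anomaly line bundle of the self-dual field theory}, arXiv:1109.2904; \emph{The global gravitational anomaly of the self-dual field theory}, arXiv:1110.4639.

\bibitem{BCH} K.~Bering, S.~Chakrabarti and O.~Hul\'ik, \emph{Chern--Simons origin of Sen's action and its non-Abelian generalisation}, arXiv:2612.29136.

\bibitem{KS} M.~Kontsevich and G.~Segal, \emph{Wick rotation and the positivity of energy in quantum field theory}, arXiv:2105.10161.

\bibitem{Seeley} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc.\ Symp.\ Pure Math.\ {\bf 10} (1967) 288.

\bibitem{Schwarz} A.~S.~Schwarz, \emph{The partition function of a degenerate functional}, Commun.\ Math.\ Phys.\ {\bf 67} (1979) 1.

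\bibitem{DMW} W.~Donnelly, B.~Michel and A.~C.~Wall, \emph{Electromagnetic duality and entanglement anomalies}, arXiv:1611.05920.

\bibitem{KV} M.~Kontsevich and S.~Vishik, \emph{Determinants of elliptic pseudo-differential operators}, arXiv:hep-th/9404046.

\bibitem{CDMP} A.~Cardona, C.~Ducourtioux, J.-P.~Magnot and S.~Paycha, \emph{Weighted traces on algebras of pseudo-differential operators and geometry of loop groups}, arXiv:math/0001117.

\bibitem{PS} S.~Paycha and S.~Scott, \emph{A Laurent expansion for regularized integrals of holomorphic symbols}, Geom.\ Funct.\ Anal.\ {\bf 17} (2007) 491.

\bibitem{RS} D.~B.~Ray and I.~M.~Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv.\ Math.\ {\bf 7} (1971) 145.

\bibitem{BF} J.-M.~Bismut and D.~S.~Freed, \emph{The analysis of elliptic families I, II}, Commun.\ Math.\ Phys.\ {\bf 106} (1986) 159 and {\bf 107} (1986) 103.

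\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat Kernels and Dirac Operators}, Springer (1992), chapters 9 and 10.

\bibitem{Lott} J.~Lott, \emph{Secondary analytic indices}, arXiv:dg-ga/9503005.

\bibitem{STY} N.~Seiberg, Y.~Tachikawa and K.~Yonekura, \emph{Anomalies of duality groups and extended conformal manifolds}, arXiv:1803.07366.

\bibitem{Thurston} W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 80} (1974) 304.

\bibitem{Powell} J.~Powell, \emph{Two theorems on the mapping class group of a surface}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 68} (1978) 347.

\bibitem{Harer} J.~Harer, \emph{The second homology group of the mapping class group of an orientable surface}, Invent.\ Math.\ {\bf 72} (1983) 221.

\end{thebibliography}

\end{document}
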